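\documentclass[10pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uv}{\underline{v}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Multiplicity of solutions of a slightly supercritical $k$-Hessian equation in star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $S_k(D^2u)=\lambda(1-u)^q$ with zero boundary values in a bounded, uniformly $(k-1)$-convex domain of $\RR^n$, $n>2k$. In a ball, phase plane analysis shows that many solutions appear once $q$ exceeds Tso's exponent $q^*=\frac{(n+2)k}{n-2k}$. We prove that this phenomenon does not depend on symmetry. In every strictly star-shaped domain of this class, and for every $\lambda$ below the extremal parameter of the critical problem, there are at least $c/(q-q^*)$ classical solutions when $q>q^*$ is close to $q^*$. The order $1/(q-q^*)$ is optimal. The solutions are towers of Bliss functions, one of each length up to $c/(q-q^*)$. No genericity or nondegeneracy assumption is made. We also show that, in every uniformly $(k-1)$-convex domain, the extremal solution is smooth when $q$ is below the Joseph--Lundgren exponent $q_{JL}(k)$.
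\end{abstract}

\section{Introduction and main results}

Fix integers $k\ge1$ and $n>2k$, and a smooth bounded domain $\Omega\subset\RR^n$. For $\lambda>0$ and $q>k$, we are interested in the number $N(\lambda,q)\in[0,\infty]$ of solutions of
\[
(P_\lambda)\qquad
\begin{cases}
S_k(D^2u)=\lambda(1-u)^q&\text{in }\Omega,\\
u<0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\]
Here $S_l(A)$ is the $l$-th elementary symmetric function of the eigenvalues of $A$. Solutions are required to be smooth on $\overline\Omega$, with $D^2u$ in the cone $\Gamma_k=\{S_1>0,\dots,S_k>0\}$ on which the equation is elliptic. We always assume that $\Omega$ is \emph{admissible}, or uniformly $(k-1)$-convex: the first $k-1$ elementary symmetric functions of the principal curvatures of $\partial\Omega$ are positive. This is the usual condition for the Dirichlet problem \cite{CNS,Wa}, and it is void for $k=1$. We write $\lambda^*(q)$ for the supremum of those $\lambda$ for which $(P_\lambda)$ is solvable.

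In the unit ball $B$ the problem was analysed by Joseph and Lundgren \cite{JL} for $k=1$, and by S\'anchez and Vergara \cite{SV} for all $k$. Two exponents govern the answer: Tso's exponent $q^*=\frac{(n+2)k}{n-2k}$, see \cite{Ts}, and $q_{JL}(k)\in(q^*,\infty]$, which is characterized by
\begin{equation}\label{JL}
q<q_{JL}(k)\iff n-2k<\frac{4q}{q-k}+4\sqrt{\frac q{q-k}}+\frac{2k(k-1)}{q-k}.
\end{equation}
For $q=q^*$ there are at most two solutions. For $q^*<q<q_{JL}(k)$ the radial orbit is a spiral, and the number of solutions is unbounded as $\lambda$ varies. These results, like the later ones in \cite{MSV,NS,WL}, concern radial functions. Without symmetry, Chou and Wang \cite{CW} developed a variational theory of subcritical problems, and Dai, Fu, Gui and Qin \cite{DFGQ} recently classified the entire solutions for $q\le q^*$. For $k\ge2$ and $q>q^*$, we know of no multiplicity theorem in the literature for general domains.

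For the Laplacian, slightly supercritical problems are known to have solutions which superpose several concentrating profiles. Such \emph{bubble towers} were found for the Brezis--Nirenberg problem by del Pino, Dolbeault and Musso \cite{DDM} in a ball, and by Ge, Jing and Pacard \cite{GJP} in other domains. In those works the length of the tower is fixed before the exponent tends to the critical one.

To describe our solutions, we normalize the equation. The function $v=b(1-u)$, where $b=\lambda^{1/(q-k)}$, satisfies $v=b$ on $\partial\Omega$ and
\begin{equation}\label{eq}
F[v]:=S_k(-D^2v)=v^q.
\end{equation}
Put
\[
\eps=q-q^*,\qquad \tau=\frac{2k}{q-k},\qquad \tau^*=\frac{n-2k}{k+1},\qquad \sigma=\frac{n-2k}{k},
\]
so that $\tau=\tau^*$ when $\eps=0$. Equation \eqref{eq} is invariant under $v\mapsto r^\tau v(r\,\cdot)$. For $q=q^*$ it is solved by the Bliss function
\[
U(x)=(1+d|x|^2)^{-\sigma/2},\qquad \binom nk(\sigma d)^k=1.
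\]
We set $U_\rho(x)=\rho^{-\tau}U(x/\rho)$. Finally, $\uv$ denotes the function which corresponds to the maximal solution of $(P_\lambda)$; see Theorem \ref{T3}.

\begin{definition}\label{def}
Let $j\ge1$ and $0<\delta\le\frac12$. A solution $v$ of \eqref{eq} in $\Omega$ with boundary value $b$ is a \emph{$(j,\delta)$-tower} if there are a point $\xi\in\Omega$ and positive numbers $\rho_0=1,\rho_1,\dots,\rho_j$ such that $|\nabla\uv(\xi)|<\delta$, $\rho_l<\delta\rho_{l-1}$ for $1\le l\le j$, and
\begin{equation}\label{tower}
\sup_{x\in\Omega}\,(\rho_j+|x-\xi|)^\tau\Big|v(x)-\uv(x)-\sum_{l=1}^jU_{\rho_l}(x-\xi)\Big|<\delta.
\end{equation}
\end{definition}

We say that $\Omega$ is \emph{deformable to a ball} if there is a path of embeddings $\Psi_s:\overline B\to\RR^n$, continuous in $C^\infty$, such that every $\Psi_s(B)$ is admissible, $\Psi_0(B)=\Omega$ and $\Psi_1(B)=B$. Every admissible domain which is strictly star-shaped ($x\cdot\nu>0$ on $\partial\Omega$, for some origin) has this property. For $k=1$, interpolate the radial function. For $k\ge2$, the expanding flow with speed $S_{k-1}^{-1/(k-1)}$ preserves admissibility and star-shapedness, and converges smoothly to a sphere after rescaling \cite{Ge,Ur}.

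Our main result is the following.

\begin{theorem}\label{T1}
Let $\Omega$ be admissible and strictly star-shaped or, more generally, deformable to a ball. Let $0<\lambda<\lambda^*(q^*)$.
\begin{itemize}
\item[(I)] There is $c>0$ such that
\[
N(\lambda,q)\ge\frac{c}{q-q^*}\qquad\text{whenever }\ 0<q-q^*\le c.
\]
\item[(II)] More precisely, for every $\delta\in(0,\frac12]$ there is $c_\delta>0$ such that a $(j,\delta)$-tower exists for all $q>q^*$ and $j\ge1$ with $j(q-q^*)\le c_\delta$.
\end{itemize}
\end{theorem}

Nothing is assumed about the critical points of $\uv$, and the length $j$ may grow as $q\downarrow q^*$. To our knowledge, the bound (I) for nonsymmetric domains is new also when $k=1$. We do not claim that a fixed $q$ gives infinitely many solutions for some $\lambda$, as it does in the ball.

Let us outline the proof. For $k\ge2$ the Hessians of consecutive profiles interact in the principal part of the equation, which makes a gluing construction difficult. We prove instead that the inequalities in Definition \ref{def} improve by themselves, uniformly in $j$. A Pohozaev identity shows that each neck between two scales is long when $j\eps$ is small. A comparison argument shows that each inner part of the tower sits at a critical point of the profile which surrounds it. As a result, the towers of length $j$ form a compact and relatively open subset of the set of all solutions. Their Leray--Schauder index is therefore unchanged when $\Omega$ is deformed to a ball, where it equals $\pm1$.

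The use of the sign of a Pohozaev integral on a neck goes back to Schoen's blow-up analysis, see \cite{Li}. For the $k$-Hessian operator, Pohozaev integrals and a B\^ocher theorem are combined in \cite{DFGQ}. Continuation from a ball is a classical device for semilinear equations, see e.g.\ \cite{Da}.

Our second result shows that the order in (I) cannot be improved. Let $c_{n,k}=\binom nk/n$.

\begin{theorem}\label{T2}
Let $\Omega=B$ and $0<\lambda\ne c_{n,k}(\tau^*)^{k+1}$. Then $N(\lambda,q)\le C/(q-q^*)$ for all $q>q^*$ close to $q^*$, where $C=C(n,k,\lambda)$.
\end{theorem}

The third result supplies the base of the towers. Its last part adapts the method of Crandall and Rabinowitz \cite{CR}, and shows that $q_{JL}(k)$ is relevant beyond the radial case.

\begin{theorem}\label{T3}
Let $\Omega$ be admissible and $q>k$. Then $0<\lambda^*(q)<\infty$, and:
\begin{itemize}
\item[(a)] For $0<\lambda<\lambda^*(q)$, problem $(P_\lambda)$ has a maximal solution. The linearized operator at this solution has a positive first eigenvalue. The solution persists, and varies continuously, under small changes of $\lambda$, $q$ and $\Omega$.
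\item[(b)] If $q<q_{JL}(k)$, the maximal solutions converge in $C^\infty(\overline\Omega)$ to a solution of $(P_{\lambda^*})$ as $\lambda\uparrow\lambda^*(q)$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{T3}}

From now on a smooth function $v$ is called \emph{admissible} if $A=-D^2v\in\Gamma_k$, and a \emph{solution} is a positive admissible solution of \eqref{eq}. We write $S_l=S_l(A)$, $T_l=\partial S_{l+1}/\partial A$, $T_{-1}=0$ and $T=T_{k-1}$. The matrices $T_l$ are divergence free, commute with $A$, and satisfy
\begin{equation}\label{newton}
T_l=S_lI-T_{l-1}A,\qquad \operatorname{tr}T_l=(n-l)S_l,\qquad T_l:A=(l+1)S_{l+1}.
\end{equation}
They are positive definite for $0\le l\le k-1$. On admissible functions the operator $G=F^{1/k}$ is concave and homogeneous of degree one. Hence
\begin{equation}\label{concave}
G[v+\phi]\ge G[v]+G[\phi],\qquad -T:D^2\phi\ge kG[v]^{k-1}G[\phi]
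\end{equation}
for admissible $v,\phi$. The linearization of \eqref{eq} at $v$ is
\[
J_v\phi=-\dv(T\nabla\phi)-qv^{q-1}\phi .
\]
We use the following facts from \cite{CNS,CW,Wa}.

\begin{itemize}
\item[(A)] In an admissible domain $D$, with smooth boundary data and $0<\psi\in C^3(\overline D)$, the equation $F[v]=\psi$ has a unique admissible solution, with a $C^4(\overline D)$ bound in terms of the data. If $\psi=\psi(v)$ is smooth and positive on a compact interval containing the range of $v$, all derivatives of an admissible solution are bounded in terms of that interval and the data. If $v=b$ on $\partial D$ and $m>n/(2k)$, then $\|v-b\|_\infty\le C\|F[v]\|_{L^m}^{1/k}$.
\end{itemize}

\begin{lemma}\label{touch}
Let $v,w$ be solutions, and let $\phi>0$ be admissible.
\begin{itemize}
\item[(i)] $J_v(w-v)\ge0$.
\item[(ii)] At a positive interior maximum of $(v-w)/\phi$ we have $\frac qkv^{2/\tau}\phi\ge G[\phi]$. This also holds with $w=0$.
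\end{itemize}
\end{lemma}

\begin{proof}
Note that $q/k-1=2/\tau$. By \eqref{concave} and the convexity of $t^{q/k}$,
\[
J_v(w-v)\ge kG[v]^{k-1}\Big(w^{q/k}-v^{q/k}-\frac qkv^{2/\tau}(w-v)\Big)\ge0.
\]
In (ii), let $t$ be the maximum value. Then $w+t\phi$ touches $v$ from above, so at the point of contact
\[
tG[\phi]\le G[v]-G[w]=v^{q/k}-w^{q/k}\le\frac qkv^{2/\tau}t\phi.\qedhere
\]
\end{proof}

\begin{lemma}\label{small}
Let $D$ be admissible and let $\eta>0$ be small. For every smooth $g$ with $0<g\le\eta$ there is a solution $w\le2\eta$ in $D$ with boundary values $g$, and $J_w$ has a positive first eigenvalue. The smallness required of $\eta$ depends only on $n$, $k$, the diameter of $D$ and, locally uniformly, on $q$.
\end{lemma}

\begin{proof}
Fix $\phi=c(R^2-|x|^2)$, positive on $\overline D$, with $G[\phi]=1$. Consider $F[w]=sw^q+(1-s)\eta^q$ for $0\le s\le1$. A solution with $w\le2\eta$ satisfies
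\[
\min g\le w\le\eta+(2\eta)^{q/k}\phi<2\eta .
\]
By \eqref{concave}, the linearized operator applied to $\phi$ is at least $G[w]^{k-1}(k-qw^{2/\tau}\phi)>0$. It therefore has a positive first eigenvalue. The continuity method and (A) complete the proof.
\end{proof}

Lemma \ref{small} gives $\lambda^*>0$. Maclaurin's inequality gives $-\Delta v\ge cb^{2/\tau}v$, so $b$ is bounded in terms of the first eigenvalue of $-\Delta$. Thus $\lambda^*<\infty$.

Let $w$ be a solution with boundary value $b'$. Let $I$ be the set of $b\in(0,b')$ for which there is a solution $v$ with boundary value $b$ such that $J_v$ has a positive first eigenvalue. This set is nonempty by Lemma \ref{small}, and open by the implicit function theorem. By Lemma \ref{touch}(i) and the maximum principle, such a $v$ lies below every solution with boundary value at least $b$. In particular it is unique, and $v\le w$.

If $b\in(0,b')$ is a limit of points of $I$, then (A) yields a limit solution $v\le w$. The function $w-v$ is a nonnegative supersolution of $J_v$ which is positive on $\partial\Omega$. It is therefore positive on $\overline\Omega$, and $b\in I$. Thus $I=(0,b')$, and (a) follows from the implicit function theorem. We denote this smallest solution by $\uv$, or by $\uv_b$.

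To prove (b), let $v=\uv_b$ and $\gamma\ge1$. Test the quadratic form of $J_v$ with $\zeta=v^{(\gamma+1)/2}-b^{(\gamma+1)/2}$. Since $-\dv(T\nabla v)=kv^q$, we obtain
\[
q\int_\Omega v^{q-1}\zeta^2\le\frac{(\gamma+1)^2}{4}\int_\Omega v^{\gamma-1}T\nabla v\cdot\nabla v=\frac{k(\gamma+1)^2}{4\gamma}\int_\Omega v^q(v^\gamma-b^\gamma).
\]
Hence $\int v^{q+\gamma}$ is bounded independently of $b$ if $k(\gamma+1)^2<4q\gamma$, that is, if
\[
1\le\gamma<\gamma_+:=\frac{2q-k+2\sqrt{q(q-k)}}{k}.
\]
The inequality in \eqref{JL} says precisely that $\frac{q+\gamma_+}{q-k}>\frac n{2k}$. We may thus choose $\gamma<\gamma_+$ and $m$ with $\frac n{2k}<m<\frac{q+\gamma}{q-k}$. By (A),
\[
\|v\|_\infty\le C+C\|v\|_\infty^\theta,\qquad \theta=\frac1k\Big(q-\frac{q+\gamma}m\Big)_+<1 .
\]
The increasing family $\uv_b$ is therefore bounded, and (A) gives (b).\qed

\section{Proof of Theorem \ref{T2}}

In the rest of the paper $\eps\ge0$ is small. Unless stated otherwise, constants do not depend on $\eps$ or on $j$. Fix $\alpha=\frac12\min\{\tau^*,\sigma-\tau^*\}$ and put
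\[
\kappa=n-(q+1)\tau=n-2k-(k+1)\tau=\frac{(n-2k)\eps}{q-k}.
\]

The difference of two solutions satisfies a linear elliptic equation, because $\Gamma_k$ is convex. So the method of moving planes \cite{GNN} shows that solutions of the Dirichlet problem in $B$ are radial and decreasing. Let $V$ be the radial solution in $\RR^n$ with $V(0)=1$, which exists and is unique by \cite[Lemma 4.1]{SV}. With $r=e^t$, the functions $W=r^\tau V$ and $Y=(-r^{\tau+1}V')^k$ satisfy
\begin{equation}\label{ode}
W'=\tau W-Y^{1/k},\qquad Y'=c_{n,k}^{-1}W^q-(\tau+\kappa)Y .
\end{equation}
The solutions in $B$ with boundary value $b$ are exactly the functions $e^{\tau t}V(e^tx)$ with $W(t)=b$. Define
\[
H=\tau WY-\frac k{k+1}Y^{\frac{k+1}k}-\frac{W^{q+1}}{c_{n,k}(q+1)}+\frac{\kappa\tau^k}{k+1}W^{k+1}.
\]
Then $H\to0$ as $t\to-\infty$, and \eqref{ode} gives
\begin{equation}\label{Hprime}
H'=\kappa\big((\tau W)^k-Y\big)\big(\tau W-Y^{1/k}\big)\ge\kappa|W'|^{k+1}.
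\end{equation}
Let $\eps>0$. Then $H>0$ along the orbit, which implies
\begin{equation}\label{Hbounds}
Y\le CW^k,\qquad W\le C,\qquad H\le CW^{k+1},\qquad H'\le C\eps W^{k+1}.
\end{equation}
In particular, $\int_\RR|W'|^{k+1}dt\le C/\eps$.

The positive equilibrium of \eqref{ode} is given by $W_e^{q-k}=c_{n,k}\tau^k(\tau+\kappa)$. The assumption on $\lambda$ means that $|b-W_e|\ge c>0$ for small $\eps$. If $W(t)=b$, then
\[
\int_t^{t+1}|W'|^{k+1}\ge c>0.
\]
Indeed, otherwise the Arzel\`a--Ascoli theorem would produce, in the limit, a solution of \eqref{ode} on which $W$ is a positive constant different from $W_e$.

Next, by \eqref{ode}, a critical point of $W$ is a strict minimum if $W<W_e$, and a strict maximum if $W>W_e$. So $W$ takes the value $b$ at most twice on any interval on which $W\ne W_e$. Since $|W'|\le C$, it takes this value a bounded number of times on each unit interval. The total number is thus at most $C/\eps$, and Theorem \ref{T2} is proved.\qed

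\medbreak

We now identify the towers in the ball. The first lemma does not require symmetry, and will be used again in the next section.

\begin{lemma}\label{decay}
There is $\delta_1\in(0,1)$ such that the following statements hold for solutions $v,w$.
\begin{itemize}
\item[(i)] If $|x|^\tau v\le\delta_1$ for $r_1\le|x|\le r_2$, then in this annulus
\[
|x|^\tau v\le\delta_1\big[(r_1/|x|)^\alpha+(|x|/r_2)^\alpha\big].
\]
\item[(ii)] If $|x|^\tau v\le\delta_1$ in $\overline B_r\setminus\{0\}$ and $v\le w$ on $\partial B_r$, then $v\le w$ in $B_r\setminus\{0\}$.
\item[(iii)] If $|x|^\tau v\le\delta_1$ in $B_r\setminus\{0\}$, then $v$ extends to a smooth solution in $B_r$.
\item[(iv)] If $q=q^*$ and $v$ is a solution in $\RR^n$ with $|x|^\tau v\to0$ at infinity, then $v$ is a translate of some $U_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\beta<\sigma$ the function $|x|^{-\beta}$ is admissible, and
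\[
F[|x|^{-\beta}]=\binom{n-1}{k-1}(\sigma-\beta)\beta^k|x|^{-k(\beta+2)}.
\]
By \eqref{concave}, every nonzero combination $\phi$ of $|x|^{-\tau}$ and $|x|^{-\tau\pm\alpha}$ with nonnegative coefficients satisfies $G[\phi]\ge c_0|x|^{-2}\phi$, with $c_0>0$. Choose $\delta_1$ so that $\frac qk\delta_1^{2/\tau}<c_0$. By Lemma \ref{touch}(ii),
\begin{equation}\label{nomax}
(v-w)/\phi\ \text{ has no positive interior maximum where }\ |x|^\tau v\le\delta_1 .
\end{equation}
Taking $w=0$ gives (i). In (ii) and (iii), letting $r_1\to0$ in (i) shows that $|x|^\tau v\to0$ at the origin. So \eqref{nomax} with $\phi=|x|^{-\tau}$ gives (ii). For (iii), rescale so that $v$ is very small on $\partial B_1$. Let $w$ be the solution from Lemma \ref{small} with the same boundary values. Two applications of (ii) give $v=w$.

Statement (iv) is a special case of the classification in \cite{DFGQ}, but it has a short direct proof. Let $w$ be the reflection of $v$ in the plane $\{x\cdot e=s\}$. If $|x|^\tau(v-w)$ is positive somewhere in $\{x\cdot e>s\}$, it attains its maximum there. By \eqref{nomax}, the maximum point lies in a fixed compact set. Hence $v\le w$ in this half-space for large $s$. By the strong maximum principle and Hopf's lemma, this persists as $s$ decreases, until $v\equiv w$. The process must stop, since $v>0$ and $v\to0$ at infinity. Thus $v$ is radial about some point, and uniqueness for the radial equation gives (iv).
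\end{proof}

\begin{remark}\label{humps}
For small $\delta$, the length of a tower can be read from $v$. Here $o(1)$ refers to $\delta\to0$, uniformly in $j$. By \eqref{tower}, $\rho_j^\tau v(\xi+\rho_jy)=U(y)+o(1)$ uniformly on the whole domain. So any maximum point $x_0$ of $v$ satisfies $|x_0-\xi|=o(\rho_j)$, and replacing $\xi$ by $x_0$ changes the left side of \eqref{tower} by $o(1)$.

Let $\omega=\max|x|^{\tau^*}U$. Fix $r_0$ such that $B_{r_0}(x_0)\subset\Omega$ and $r_0^\tau\max\uv<\omega/6$. Then, on $(0,r_0)$, the function $r^\tau\max_{\partial B_r(x_0)}v$ rises exactly $j$ times from below $\omega/3$ to above $2\omega/3$. The radius $r_0$ can be chosen independently of the tower, since $\nabla\uv\neq0$ near $\partial\Omega$ by Hopf's lemma. In particular, towers of different lengths are different solutions.
\end{remark}

\begin{lemma}\label{ball}
Let $\Omega=B$ and let $\lambda$ be small. For every sufficiently small $\delta>0$ there is $c>0$ such that, if $0<j\eps\le c$, there is exactly one $(j,\delta)$-tower $v$. Moreover, $J_v$ is invertible under the Dirichlet condition.
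\end{lemma}

\begin{proof}
Take $\lambda$ so small that $\max\uv<\min\{\delta_1,\omega/6\}$. The function $W$ cannot stay below $b$ on a half-line $(t,\infty)$. Otherwise Lemma \ref{decay}(i) would give $W\to0$, and then $H\to0$ by \eqref{Hbounds}, whereas $H$ is positive and nondecreasing.

Let $t_0$ be the first time at which $W=b$. By Lemma \ref{decay}(ii), the corresponding solution is $\uv$. In the same way, for $q=q^*$ we have $\uv=U_\mu$ for some $\mu$, and $W_*(t)=e^{\tau^*t}U_\mu(e^t)$ satisfies $W_*'(0)>0$. Note that $H=0$ on this last orbit. Also, $H(t_0)\le C\eps$ by \eqref{Hbounds} and Lemma \ref{decay}(i).

Suppose that $W(t_l)=b$, $W'(t_l)\ge0$ and $H(t_l)$ is small. Since $H(b,Y)$ is strictly increasing in $Y$ on $[0,(\tau b)^k]$, the point $(W,Y)(t_l)$ is close to the initial point of the orbit of $W_*$. By continuous dependence,
\begin{equation}\label{follow}
W(t_l+\cdot)\to W_*\quad\text{in }C^1_{loc}(\RR)\qquad\text{as }\ H(t_l)+\eps\to0 .
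\end{equation}
Thus $W$ makes one rise to a height near $\omega$, and crosses $b$ downwards at a time $t_l'\le t_l+C$. Let $t_{l+1}$ be the next time at which $W=b$. By \eqref{Hbounds} and Lemma \ref{decay}(i), $H(t_{l+1})\le H(t_l)+C\eps$.

By induction, if $j\eps$ is small, then $H(t_l)\le C(l+1)\eps$ for $l\le j$, and the first roots of $W=b$ are
\[
t_0<t_0'<t_1<\dots<t_j<t_j'.
\]
Let $v$ be the solution given by $t_j$, and put $\xi=0$ and $\rho_l=\mu e^{t_{j-l}-t_j}$ for $1\le l\le j$. As $j\eps\to0$, the ratios $\rho_l/\rho_{l-1}$ and the left side of \eqref{tower} tend to zero uniformly. This follows from \eqref{follow} near each scale, from Lemma \ref{decay}(i) between the scales, and from the convergence $\uv\to U_\mu$ in the region $t\le t_0$. Hence $v$ is a $(j,\delta)$-tower.

Conversely, suppose that a root $t$ gives a $(j,\delta)$-tower. Remark \ref{humps}, with $x_0=0$ and $r_0=1$, shows that $t\in\{t_{j-1}',t_j\}$. Since $r^\tau v<b/2$ at $r=\sqrt{\rho_1}$, which comes after the last rise, we must have $t=t_j$.

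Finally, let $J_vz=0$ in $B$ and $z=0$ on $\partial B$. In the half-ball $\{x\cdot e>0\}$, the function $-\partial_ev$ is a positive solution of the linearized equation and does not vanish identically on the boundary. So $J_v$ has a positive first eigenvalue there, and the odd part of $z$ vanishes. As $e$ is arbitrary, $z$ is radial. It is then a multiple of $\tau v+x\cdot\nabla v$, whose boundary value is $W'(t_j)\ne0$. Hence $z=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We need four more known results.

\begin{itemize}
\item[(B)] If $v$ is admissible, $0<v\le1$, and $F[v]=\mu v^q$ in $B_2$ with $0<\mu\le\mu_0$, then $|\nabla v|\le C$ in $B_1$, and $\int_{B_1}S_l\le C$ for $l\le k$. See \cite{CW}, \cite[Section 4]{Wa} and \cite{TW2}.
\item[(C)] Let $v$ be a solution and let $h$ be admissible, with $v>h$ in a bounded open set $D$ and $v=h$ on $\partial D$. Then $(v-h)^4|D^2v|\le C$, where $C$ depends on the $C^1$ norms of $v$ and $h$ and on $\inf v>0$. See \cite{CW} and \cite[Section 4]{Wa}.
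\item[(D)] Under locally uniform convergence of admissible functions, the measures $S_l\,dx$, $l\le k$, converge weakly to the Hessian measures of the limit \cite{TW2}.
\item[(E)] Let $h\ge0$ be such that $-h$ is $k$-convex, with zero $k$-Hessian measure, in $\RR^n\setminus\{0\}$. Then $h=a_1|x|^{-\sigma}+a_0$ with $a_0,a_1\ge0$. This follows from the potential estimates of \cite{La} and the uniqueness of the fundamental solution \cite{TW3}. It is stated in this form in \cite[Theorem 1.1]{MZ}.
\end{itemize}

We record two consequences. First, solutions with $v\le C$ in $B_2$ satisfy a Harnack inequality on smaller balls. Indeed, (B) gives $|\nabla v(y)|\le Cr^{-1}\sup_{B_r(y)}v$. Applying this near a maximum point of $(1-|y|)^nv(y)$ in $B_1$ yields $\sup_{B_{1/2}}v\le C\int_{B_1}v$. Since $v$ is superharmonic, the last integral is at most $C\inf_{B_{1/2}}v$.

Secondly, suppose that solutions $v_i$ converge locally uniformly to $V>0$ in an open set, that $h$ is admissible, and that $\{V\ge h\}$ is a compact subset of that open set. Then the convergence is smooth in $\{V>h\}$, by (B), (C) and the Evans--Krylov theorem.

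We next derive local versions of the Pohozaev identity of \cite{Ts}. Let $p=\nabla v$. From \eqref{newton} we get, for any smooth $v$,
\begin{align}
\dv(vTp)&=Tp\cdot p-kvF[v],\notag\\
\dv(|p|^2T_{l-1}p)&=2T_lp\cdot p-(l+2)|p|^2S_l,\label{cubic}\\
\dv\big((x\cdot p)Tp-\tfrac12|p|^2Tx\big)&=Tp\cdot p-k(x\cdot p)F[v]-\tfrac{n-k+1}2|p|^2S_{k-1}.\notag
\end{align}
Combining them, with $l=k-1$, gives $k(\tau^*v+x\cdot p)F[v]=-\dv X[v]$, where
\[
X[v]=(\tau^*v+x\cdot p)Tp-\frac12|p|^2Tx-\frac{n-k+1}{2(k+1)}|p|^2T_{k-2}p .
\]
Fix a radial cutoff $0\le\chi\le1$, supported in $B_2$ and equal to $1$ on $B_1$. Every solution in $B_2$ then satisfies
\begin{equation}\label{poho}
\frac{\tau^*\eps}{q+1}\int v^{q+1}\chi=\int\Big(\frac1kX[v]+\frac{v^{q+1}}{q+1}\,x\Big)\cdot\nabla\chi .
\end{equation}
Replacing $x$ by $x+e$ in the pointwise identity and subtracting, we also obtain, for every smooth $v>0$ and every test function $\zeta$,
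\begin{equation}\label{transl}
\mathcal T_q(v):=\int(F[v]-v^q)\,\partial_ev\,\zeta=\int\Big(\frac{\partial_ev}kTp-\frac{|p|^2}{2k}Te+\frac{v^{q+1}}{q+1}e\Big)\cdot\nabla\zeta .
\end{equation}

The first lemma locates a concentration point. It uses no information on the inner structure of the concentration, which is why the final estimates will not depend on $j$.

\begin{lemma}\label{centre}
Let $v_i$ be solutions in $B_1$ with exponents $q_i\to q^*$, and let $V$ be a solution in $B_1$ with exponent $q^*$. If $v_i\to V$ in $C^\infty_{loc}(B_1\setminus\{0\})$ and $\sup_{B_{1/2}}v_i\to\infty$, then $\nabla V(0)=0$.
\end{lemma}

\begin{proof}
Let $D=B_r$ be so small that $J_V$ has a positive first eigenvalue in $D$. The implicit function theorem gives solutions $w_i$ in $D$, with exponent $q_i$, such that $w_i=v_i$ on $\partial D$ and $w_i\to V$ in $C^\infty(\overline D)$. By Lemma \ref{touch}(i), $J_{w_i}(v_i-w_i)\ge0$. Since $v_i\not\equiv w_i$, we have $v_i>w_i$ in $D$.

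Let $t_i$ be the value of $v_i-w_i$ at a fixed point of $D\setminus\{0\}$, and let $z_i=(v_i-w_i)/t_i$. The function $z_i$ solves a linear equation whose coefficients converge smoothly to those of $J_V$ on compact subsets of $\overline D\setminus\{0\}$. Harnack's inequality, and the maximum principle in a thin collar of $\partial D$, bound $z_i$ on these sets. So a subsequence converges in $C^2_{loc}(\overline D\setminus\{0\})$ to a function $z$ with
\[
z>0\ \text{ and }\ J_Vz=0\ \text{ in }D\setminus\{0\},\qquad z=0\ \text{ on }\partial D.
\]
By B\^ocher's theorem for linear equations \cite{GS}, $z\in L^1(D)$ and $J_Vz$ is $m$ times the Dirac mass at $0$. Here $m\ne0$, because $J_V$ is invertible in $D$.

Take $\zeta\in C_c^\infty(D)$ equal to $1$ near $0$. By \eqref{transl}, $\mathcal T_q(v)$ depends only on the restriction of $v$ to an annulus, and it is differentiable with respect to the $C^2$ norm there. Since $\mathcal T_{q_i}(v_i)=\mathcal T_{q_i}(w_i)=0$, dividing by $t_i$ gives $\mathcal T_{q^*}'(V)z=0$.

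Let $\tilde z$ be smooth in $D$ and equal to $z$ outside a very small ball about $0$. Using the first expression in \eqref{transl}, and then $J_V\partial_eV=0$, we find
\[
0=\int(J_V\tilde z)\,\partial_eV\,\zeta=\big\langle J_V(\tilde z-z),\partial_eV\big\rangle+m\,\partial_eV(0)=m\,\partial_eV(0).\qedhere
\]
\end{proof}

The second lemma bounds the size of a neck. We write $M(r)=r^\tau\max_{\partial B_r}v$.

\begin{lemma}\label{neck}
There are $\delta_2\in(0,\delta_1]$, $L\ge4$ and $C$ with the following property. Let $\eps\le\delta_2$ and let $v$ be a solution in $\overline B_L$ such that $M(1)\le M(r)\le\delta_2$ for $1/L\le r\le L$. Then
\[
M(1)^{k+1}\le C\eps\int_{B_2}v^{q+1}.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $v_i$ with $\delta_2\to0$ and $L,C\to\infty$. Let $h_i=v_i/M_i(1)$, so that $F[h_i]=M_i(1)^{q_i-k}h_i^{q_i}$. By Harnack's inequality and (B), a subsequence converges locally uniformly in $\RR^n\setminus\{0\}$. By (D) and (E), the limit is $h=a_1|x|^{-\sigma}+a_0$. The function $r^{\tau^*}h$ attains its minimum value $1$ at $r=1$. Since $0<\tau^*<\sigma$, both $a_0$ and $a_1$ are positive. Dividing \eqref{poho} by $M_i(1)^{k+1}$ gives
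\begin{equation}\label{tozero}
\int X[h_i]\cdot\nabla\chi\to0 .
\end{equation}

We claim that the limit of these integrals is $\int X[h]\cdot\nabla\chi$. In this paragraph $S_l$ and $T_l$ are evaluated at $h_i$, $0\le l\le k-1$, and all statements are local in $\RR^n\setminus\{0\}$. Apply (D) to $h_i-sQ$, where $Q$ is a convex quadratic polynomial and $s\geq0$, and compare the coefficients of $s$. This shows that $T_l$ converges weakly to the corresponding matrix of $h$. Next let $g_i=\nabla(h_i-h)$, which is bounded by (B). We have
\[
\dv\big((h_i-h)T_lg_i\big)=T_lg_i\cdot g_i+O\big(|h_i-h|(S_{l+1}+S_l)\big).
\]
Integrating against a cutoff and using (B), we get $T_lg_i\cdot g_i\to0$ in $L^1$. As in \eqref{cubic}, for $l\ge1$,
\[
\dv(|g_i|^2T_{l-1}g_i)=2T_lg_i\cdot g_i-(l+2)|g_i|^2S_l+O(|g_i|^2S_{l-1}).
\]
Starting from $T_0=I$, induction on $l$ gives $|g_i|^2S_l\to0$ in $L^1$. By the Cauchy--Schwarz inequality, $|g_i||T_l|\to0$ in $L^1$. We may therefore replace the factors $h_i,\nabla h_i$ in $X[h_i]$ by $h,\nabla h$. The weak convergence of $T_{k-1}$ and $T_{k-2}$ now proves the claim.

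Finally, with $T$ evaluated at $h$,
\[
X[h]=X[a_1|x|^{-\sigma}]+\tau^*a_0T\nabla h .
\]
The first field is divergence free. Its flux through $\partial B_r$ is homogeneous of degree $-\sigma$ in $r$, so this flux is zero. Consequently
\[
\int X[h]\cdot\nabla\chi=\tau^*a_0\binom{n-1}{k-1}(\sigma a_1)^k\,|\partial B_1|>0,
\]
which contradicts \eqref{tozero}.
\end{proof}

We now fix a path of data $(\Omega_s,\lambda_s)$, $0\le s\le1$, starting at $(\Omega,\lambda)$. Along it we first decrease $\lambda$ to a small value, and then deform $\Omega$ to $B$. By Lemma \ref{small}, the small value can be chosen so that $\lambda_s$ stays below the extremal parameter of $\Omega_s$ for $q=q^*$, and so that Lemma \ref{ball} applies at $s=1$. By Theorem \ref{T3}(a), $\uv$ is defined and continuous in $(s,q)$ for small $\eps$. All constants below are uniform in $s$.

\begin{lemma}\label{improve}
There is $\delta_0>0$ such that the following holds along the path.
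\begin{itemize}
\item[(i)] For small $\eps>0$, the scales of every $(j,\delta_0)$-tower satisfy
\[
c\,\eps^{C}\le\rho_l/\rho_{l-1}\le C(j\eps)^c,\qquad 1\le l\le j.
\]
\item[(ii)] For every $\delta\in(0,\delta_0)$ there is $c_\delta>0$ such that, if $0<j\eps\le c_\delta$, every $(j,\delta_0)$-tower is a $(j,\delta)$-tower.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the necks.} For small $\delta_0$, Hopf's lemma and $|\nabla\uv(\xi)|<\delta_0$ keep $\xi$ at a fixed distance from the boundary. We define $M(r)$ using spheres centred at $\xi$. Summing geometric series, we see that for $\rho_l\le r=|x-\xi|\le\rho_{l-1}$,
\begin{equation}\label{profile}
(\rho_j+r)^\tau\Big(\uv+\sum_{m=1}^jU_{\rho_m}(x-\xi)\Big)\le C\big[(\rho_l/r)^\alpha+(r/\rho_{l-1})^\alpha\big].
\end{equation}
Hence there is $K$, independent of $\delta_0\le\delta_2/2$, such that $\overline B_{1/K}(\xi)\subset\Omega_s$ and $M\le\delta_2$ on each interval $I_l=[K\rho_l,\rho_{l-1}/K]$. By Lemma \ref{decay}(i),
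\begin{equation}\label{Mdecay}
M(r)\le C\big[(\rho_l/r)^\alpha+(r/\rho_{l-1})^\alpha\big]\qquad\text{on }I_l .
\end{equation}
Moreover, $M\le C$ everywhere, and $M\le C(r/\rho_j)^\tau$ for $r\le\rho_j$. Since $\kappa\ge0$, it follows that for $2r\le1/K$,
\begin{equation}\label{energy}
r^{-\kappa}\int_{B_{2r}(\xi)}v^{q+1}\le C\int_0^{2r}M(t)^{q+1}\,\frac{dt}t\le Cj .
\end{equation}

For small $\delta_0$, \eqref{tower} gives $M\ge c(K,L)>0$ within a factor $L$ of either end of $I_l$. On the other hand, $M\le\delta_0+C\delta_0^{\alpha/2}$ at $\sqrt{\rho_l\rho_{l-1}}$. After decreasing $\delta_0$, the minimum of $M$ on $I_l$ is therefore attained at a point $r_l$ with $[r_l/L,Lr_l]\subset I_l$. Apply Lemma \ref{neck} to $r_l^\tau v(\xi+r_l\,\cdot)$ and use \eqref{energy}. This gives
\[
M(r_l)^{k+1}\le Cj\eps.
\]
Harnack's inequality on successive dyadic annuli gives $M(r_l)\ge c(\rho_l/\rho_{l-1})^C$. The upper bound in (i) follows.

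For the lower bound, apply \eqref{poho} to $r^\tau v(\xi+r\,\cdot)$ with $r=\sqrt{\rho_l\rho_{l-1}}$. Since $v\ge c\rho_l^{-\tau}$ for $\rho_l\le|x-\xi|\le2\rho_l$, the left side is at least $c\eps(\rho_l/r)^\kappa$. The field $X[v]$ is homogeneous of degree $k+1$ in $v$. So, by (B) and \eqref{Mdecay}, the right side is at most $C(\rho_l/r)^{(k+1)\alpha}$. As $\kappa\le\alpha$ for small $\eps$, (i) is proved.

\smallskip
\emph{Step 2: the profiles.} To prove (ii), take a sequence $v_i$ of $(j_i,\delta_0)$-towers with $j_i\eps_i\to0$. It suffices to show that, along a subsequence, they are $(j_i,\delta)$-towers. We omit the index $i$ from the parameters. By (i), all the ratios $\rho_l/\rho_{l-1}$ tend to zero uniformly in $l$.

Choose arbitrary indices $l=l_i\in\{1,\dots,j_i\}$ and put
\[
V_{i,l}(y)=\rho_l^\tau v_i(\xi+\rho_ly).
\]
Along a subsequence, either $l<j$ for all $i$, or $l=j$ for all $i$. By \eqref{tower} and (B), a further subsequence converges to a function $V$, locally uniformly in $\RR^n\setminus\{0\}$ in the first case and in $\RR^n$ in the second. From \eqref{tower} and \eqref{Mdecay},
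\begin{equation}\label{limit}
|y|^{\tau^*}|V-U|\le\delta_0,\qquad |y|^{\tau^*}V\le C\min\{|y|^\alpha,|y|^{-\alpha}\}.
\end{equation}
In particular $V\not\equiv0$, and so $V>0$ by Harnack's inequality. For $\eta>0$ and $h=\eta(1+|y|^{-\tau^*})$, the set $\{V\ge h\}$ is compact in $\RR^n\setminus\{0\}$. Letting $\eta\to0$, we see that the convergence is smooth away from the origin. By Lemma \ref{decay}(iii) and (iv), $V=U_\mu(\cdot-y_0)$ for some $\mu$ and $y_0$.

If $l<j$, the functions $V_{i,l}$ are unbounded near the origin. Lemma \ref{centre} then gives $y_0=0$, and the first inequality in \eqref{limit} gives $1/C\le\mu\le C$.

\smallskip
\emph{Step 3: the base.} We may assume that $s$ and $\xi$ converge, and we use the same letters for their limits. A subsequence of $v_i$ converges locally uniformly in $\Omega_s\setminus\{\xi\}$ to a function $V\ge\uv$ with $|x-\xi|^{\tau^*}(V-\uv)\le\delta_0$.

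In a fixed collar of the boundary the $v_i$ are bounded. So comparison gives $b\le v_i\le b+C\psi$ there, where $G[\psi]=1$ and $\psi$ vanishes on the boundary. Thus the convergence is uniform up to the boundary, and $V=b$ on $\partial\Omega_s$. Using $h=b+\eta|x-\xi|^{-\tau^*}$ as in Step 2, we find that the convergence is smooth in $\Omega_s\setminus\{\xi\}$, and that $V$ extends to a solution in $\Omega_s$.

We claim that $V=\uv$. Fix $\eta_0>0$ such that, for $q=q^*$, the solution $\uv_{b+\eta_0}$ exists along the whole path. It exceeds $\uv$ by at least a fixed positive amount. If $\delta_0K^{\tau^*}$ is smaller than this amount, then $V\le\uv_{b+\eta_0}$ outside $B_{1/K}(\xi)$. By Lemma \ref{decay}(ii), the same holds inside. Now decrease $b'$ from $b+\eta_0$ to $b$. As long as $b'>b$, the strong maximum principle prevents $\uv_{b'}$ from touching $V$. Hence $V\le\uv$, which proves the claim. Lemma \ref{centre} now gives $\nabla\uv(\xi)=0$ in the limit.

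\smallskip
\emph{Step 4: new parameters.} Pass to a subsequence along which $V_{i,j}\to U_\mu(\cdot-y_0)$. Replace $\xi$ by $\xi+\rho_jy_0$, and $\rho_j$ by $\mu\rho_j$. The shift of the centre is $o(\rho_l)$, uniformly in $l<j$, so it does not affect the other limits.

Since the indices in Step 2 were arbitrary, there are $\mu_{i,l}\in[1/C,C]$ such that $V_{i,l}-U_{\mu_{i,l}}\to0$ on compact subsets of $\RR^n\setminus\{0\}$, uniformly in $1\le l<j$. Replace $\rho_l$ by $\mu_{i,l}\rho_l$. The new ratios still tend to zero uniformly, and $|\nabla\uv(\xi)|\to0$ by Step 3.

Fix a large $R$. By Steps 2 and 3, the weighted error in \eqref{tower} tends to zero uniformly on the sets
\[
\{|x-\xi|\le R\rho_j\},\qquad\{\rho_l/R\le|x-\xi|\le R\rho_l\},\qquad\{|x-\xi|\ge1/R\}.
\]
On the rest of the domain it is at most $CR^{-\alpha}$, by \eqref{profile} and \eqref{Mdecay}. Taking first $R$ and then $i$ large proves (ii).
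\end{proof}

We can now finish the proof of Theorem \ref{T1}. It is enough to consider $\delta<\delta_0$ so small that Remark \ref{humps} and Lemma \ref{ball} apply. Fix $q>q^*$ and $j\ge1$, with $j\eps$ small enough for Lemmas \ref{ball} and \ref{improve}.

Using the embeddings of the deformation, identify functions on $\overline\Omega_s$ with functions on $\overline B$. For a positive $v\in C^3(\overline B)$, let $\mathcal K_s(v)$ be the admissible solution $w$ of
\[
F[w]=v^q\ \text{ in }\Omega_s,\qquad w=\lambda_s^{1/(q-k)}\ \text{ on }\partial\Omega_s .
\]
By (A), this map is continuous in $(s,v)$, and compact on bounded sets on which $v$ is bounded away from zero. Its fixed points are the solutions of our problem.

Let $\mathcal O$ be the set of pairs $(s,v)$, with $v>0$, which satisfy the inequalities of Definition \ref{def} for some $\xi$ and $\rho_1,\dots,\rho_j$. This set is open. Let $\Sigma$ be the set of fixed points in $\mathcal O$, that is, the set of $(j,\delta)$-towers along the path.

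We claim that $\Sigma$ is compact. Since $j$ and $\eps$ are fixed, Lemma \ref{improve}(i) bounds all the scales from below. The elements of $\Sigma$ are therefore uniformly bounded, and $\Sigma$ is precompact by (A). A limit point satisfies the inequalities of Definition \ref{def} with $\le\delta$ in place of $<\delta$. It is thus a $(j,\delta_0)$-tower, and Lemma \ref{improve}(ii) shows that it belongs to $\Sigma$.

By the homotopy invariance of the Leray--Schauder index, the fixed point index of $\mathcal K_s$ on $\{v:(s,v)\in\mathcal O\}$ is defined and independent of $s$. At $s=1$ there is exactly one fixed point, and it is nondegenerate, by Lemma \ref{ball}. So the index is $\pm1$, and a $(j,\delta)$-tower exists at $s=0$. This proves (II). By Remark \ref{humps}, the solutions obtained for $j=1,\dots,\lfloor c_\delta/\eps\rfloor$ are distinct, which proves (I).\qed

\end{document}
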